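\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\gac}{GA^c}
\newcommand{\gic}{GI^c}
\newcommand{\X}{\overline X}
\newcommand{\m}{\mathfrak M}
\newcommand{\FF}{\mathbb F}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Formal automorphisms as products of commutators]
{Formal automorphisms as products of\\ commutators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gubeladze and Mushkudiani
that, over a commutative ring $R$ of prime characteristic $p\ge5$,
the automorphisms of $R[[X_1,\ldots,X_n]]$ tangent to the identity
are products of boundedly many commutators. The proof treats all
$n$ at once and lowers their bound $n(n+3)$ to $2n$; a variant
lowers it to $2$.
\end{abstract}

\maketitle

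\section{Introduction}

\subsection{Motivation}
Gubeladze and Mushkudiani \cite{GM} studied a nonlinear $K$-theory
in which formal power series rings take the place of free modules.
At the level of $K_1$ the question is whether an automorphism with
trivial linear part is a product of commutators. Their main result
(Theorem \ref{MAIN} below) gives a positive answer, with bounds, in
characteristic $p\ge5$.

The proof in \cite{GM}, the only one we know of, has two stages. In
one variable the coefficient equations are solved in pairs, by two
explicitly computed linear systems, chosen according to the residue
of the degree modulo $p$. In several variables an automorphism is
factored into automorphisms of special shapes, and these are handled
by separate commutator identities and by the univariate case.

The proof given here needs neither the linear systems nor the
factorizations. It uses only leading terms, which are vector fields,
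and rests on one observation. A monomial vector field is either
moved by the rescaling of some variable, or else it is a Lie bracket
with one of the fields $X_i^2\partial_i$, $X_i^3\partial_i$. The
whole argument consists of Lemma \ref{leading}, the identity
(\ref{identity}) and Section \ref{twon}. With a different choice of
the auxiliary data it also gives a bound independent of $n$ (Theorem
\ref{TWO}), which seems to be new. For completeness we include quick
proofs of the two other theorems of \cite{GM}.

The tools are classical. For $n=1$ the passage from commutators to
brackets goes back to Jennings \cite{J} and is basic for the
Nottingham group \cite{Cam}; Bradford \cite[\S5]{B} uses it to
approximate elements of that group by products of two commutators.
Successive correction of a commutator word of fixed length is
familiar from Serre's argument for pro-$p$ groups
\cite[Ch.~1]{DDMS}. Freezing the first coefficients of both entries
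of a commutator and varying the later ones is already done in
\cite[\S4]{GM}. The separation of monomials into those moved and
those fixed by a linear map comes from Poincar\'e--Dulac theory
\cite{A}; see \cite{CD} for its application to commutators over
$\mathbb C$. The linear map in Section \ref{two} is a Singer cycle
\cite{S}, and Section \ref{retracts} transcribes H.~Cartan's
linearization of retractions \cite{Car}.

\subsection{Main results}
We keep most of the notation of \cite{GM}. Thus $R$ is a commutative
ring, $\X=(X_1,\ldots,X_n)$, and $\m\subset R[[\X]]$ is the ideal
generated by the variables. Algebras are augmented and complete, and
their homomorphisms are continuous and respect the augmentations.
The completed symmetric algebra of a module $P$ is $\hat S(P)$.

\begin{theorem}[{\cite[Theorem 1.1]{GM}}]\label{main}
Every retract of $R[[\X]]$ is isomorphic to $\hat S(P)$, where $P$
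is a finitely generated projective $R$-module.
\end{theorem}

Let $\gac_n(R)$ be the automorphism group of the $R$-algebra
$R[[\X]]$, and let $\gic_n(R)$ be the subgroup of elements whose
linear part is the identity. For a group $\Gamma$, the set of
products of $k$ commutators is written $[\Gamma,\Gamma]^{(k)}$.
These sets increase with $k$.

\begin{theorem}[{\cite[Theorem 1.2]{GM}}]\label{Main}
Suppose $R$ has units $b,c$ with $(b^m-1)R+(c^m-1)R=R$ for every
$m\ge1$. Then $\gic_n(R)\subset[\gac_n(R),\gac_n(R)]^{(1)}$.
\end{theorem}

In the next two theorems $p\ge5$ is a prime and $R$ contains the
field $\FF_p$ (denoted by $\mathbb Z_p$ in \cite{GM}).

\begin{theorem}[{\cite[Theorem 1.3]{GM}}]\label{MAIN}
\mbox{}

(a) $\gic_1(R)=[\gac_1(R),\gac_1(R)]^{(2)}$.

(b) $\gic_n(R)\subset[\gac_n(R),\gac_n(R)]^{(n(n+3))}$ for $n\ge2$.

(c) $\gic_n(R)\subset[\gac_n(R),\gac_n(R)]^{(4n)}$ when $R$ is a
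field.
\end{theorem}

We prove the three parts together, by showing that $2n$ commutators
always suffice. At the cost of passing to the field $\FF_{p^n}$ one
gets more.

\begin{theorem}\label{TWO}
$\gic_n(R)\subset[\gac_n(R),\gac_n(R)]^{(2)}$ for every $n\ge1$.
\end{theorem}

Characteristic $3$, left open in \cite{GM}, is treated in Remark
\ref{three}.

\medskip

\noindent\emph{Convention}. In a group, $[g,h]=ghg^{-1}h^{-1}$ and
${}^gh=ghg^{-1}$. For derivations, $[D,E]=DE-ED$. We write
$\partial_j=\partial/\partial X_j$, $X^a=X_1^{a_1}\cdots X_n^{a_n}$
and $|a|=\sum a_i$, and regard $GL_n(R)$ as the group of linear
automorphisms of $R[[\X]]$. Recall that an endomorphism of $R[[\X]]$
with invertible linear part is an automorphism.

\section{Proof of Theorem \ref{main}}\label{retracts}

A retract is isomorphic to the image of an idempotent endomorphism
$\pi$ of $R[[\X]]$. The linear part $e$ of $\pi$ is idempotent too,
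so $\bigoplus RX_i=P\oplus Q$, where $P$ is the image and $Q$ the
kernel of $e$. Define an endomorphism $\varphi$ of $R[[\X]]$ by
$$
\varphi(f)=\pi(f)\quad(f\in P),\qquad
\varphi(f)=f-\pi(f)\quad(f\in Q).
$$
Its linear part is the identity, so it is an automorphism. The
equality $\pi\varphi=\varphi\hat S(e)$ holds on $P$ and on $Q$,
hence everywhere. Thus $\varphi$ carries the image $\hat S(P)$ of
$\hat S(e)$ isomorphically onto the image of $\pi$.\qed

\section{Leading terms}\label{terms}

Here $R$ is arbitrary. Put $G=\gac_n(R)$, and for $m\ge1$ let $G_m$
be the normal subgroup of elements acting trivially on
$R[[\X]]/\m^{m+1}$. Then $G_1=\gic_n(R)$ and $G=\varprojlim G/G_m$.

Let $L_m$ be the free $R$-module of derivations with basis
$X^a\partial_j$, $|a|=m+1$. The group $GL_n(R)$ acts on it by
$\sigma\cdot D=\sigma D\sigma^{-1}$. The \emph{leading term} of
$g\in G_m$ is the derivation $\ell_m(g)\in L_m$ that sends each
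$X_j$ to the component of degree $m+1$ of $g(X_j)$. The following
facts are standard.

\begin{lemma}\label{leading}
\mbox{}
\begin{itemize}
\item[(a)] $\ell_m\colon G_m\to L_m$ is a surjective homomorphism
with kernel $G_{m+1}$.
\item[(b)] If $g\in G_k$ and $h\in G_m$, then $[g,h]\in G_{k+m}$ and
$\ell_{k+m}([g,h])=[\ell_k(g),\ell_m(h)]$. In particular,
$G_m/G_{m+1}$ is central in $G_1/G_{m+1}$.
\item[(c)] If $g\in G$ has linear part $\sigma$ and $h\in G_m$, then
$\ell_m({}^gh)=\sigma\cdot\ell_m(h)$, and so
$\ell_m([g,h])=(\sigma-1)\cdot\ell_m(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $D\in L_m$ is the leading term of $X_j\mapsto X_j+D(X_j)$. For
$g\in G_m$ and a monomial $f$ of degree $d$, multiplying out $g(f)$
gives
$$
(g-1)f\equiv\ell_m(g)f\pmod{\m^{d+m+1}}.
$$
So the operator $g-1$ raises degrees by at least $m$, and its part
of degree $m$ is $\ell_m(g)$. Now compare the parts of lowest degree
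in the operator identities
\begin{align*}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
[g,h]-1&=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1},\\
{}^gh-1&=g(h-1)g^{-1}.\qedhere
\end{align*}
\end{proof}

The effect of changing the entries of a commutator is given, in any
group, by
\begin{equation}\label{identity}
[gu,hv]={}^g[u,h]\cdot[g,h]\cdot{}^h[gu,v].
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\alpha\in G_1$. Take $\beta,\gamma\in G$ whose linear parts are
the scalars $b,c$; these act on $L_m$ as $b^m,c^m$. Suppose
$[\beta,\gamma]\equiv\alpha\bmod G_m$, as is the case for $m=1$.
Replace $\beta,\gamma$ by $\beta u,\gamma v$ with $u,v\in G_m$. By
(\ref{identity}) and Lemma \ref{leading}, this multiplies
$[\beta,\gamma]$ by an element of $G_m$ with leading term
$$
b^m(1-c^m)\ell_m(u)+c^m(b^m-1)\ell_m(v).
$$
By hypothesis this can be any element of $L_m$, so we can achieve
$[\beta,\gamma]\equiv\alpha\bmod G_{m+1}$. The successive pairs
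converge, and in the limit $[\beta,\gamma]=\alpha$.
\end{proof}

\section{Characteristic $\ge5$: $2n$ commutators}\label{twon}

Given $\sigma_i\in GL_n(R)$, $A_i\in L_1$ and $B_i\in L_2$ for
$i=1,\ldots,r$, define submodules $N_m\subset L_m$ by
$$
N_m=\begin{cases}
\sum_i(\sigma_i-1)\cdot L_m&\text{for }m\le3,\\[2pt]
\sum_i\big((\sigma_i-1)\cdot L_m+[A_i,L_{m-1}]+[B_i,L_{m-2}]\big)
&\text{for }m\ge4.
\end{cases}
$$

\begin{lemma}\label{lift}
If $N_m=L_m$ for all $m\ge1$, then $G_1\subset[G,G]^{(2r)}$.
\end{lemma}

\begin{proof}
Let $\alpha\in G_1$. Consider the products
\begin{gather*}
w=\prod_{i=1}^r[\sigma_i,x_i][y_i,z_i],\\
x_i,y_i\in G_1,\quad z_i\in G_2,\quad
\ell_1(y_i)=A_i,\quad\ell_2(z_i)=B_i.
\end{gather*}
All the commutators here lie in $G_1$. Suppose
$w\equiv\alpha\bmod G_m$; for $m=1$ any $w$ will do. Replace
$x_i,y_i,z_i$ by $x_it_i,\,y_iu_i,\,z_iv_i$, where $t_i\in G_m$ and
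$$
u_i=v_i=1\ \text{ if }m\le3,\qquad
u_i\in G_{m-2},\ v_i\in G_{m-1}\ \text{ if }m\ge4.
$$
In both cases $u_i\in G_2$ and $v_i\in G_3$, so $\ell_1(y_i)$ and
$\ell_2(z_i)$ are unchanged.

By (\ref{identity}), the replacement inserts into $w$ some
$G_1$-conjugates of the elements $[\sigma_i,t_i]$, $[u_i,z_i]$ and
$[y_iu_i,v_i]$, one of each. By Lemma \ref{leading} these elements
lie in $G_m$, and so are central in $G_1$ modulo $G_{m+1}$. Hence
$w$ is multiplied by an element of $G_m$ with leading term
$$
\sum_i\Big((\sigma_i-1)\cdot\ell_m(t_i)+[\ell_{m-2}(u_i),B_i]
+[A_i,\ell_{m-1}(v_i)]\Big),
$$
the brackets being absent for $m\le3$. This can be any element of
$N_m=L_m$, so we can achieve $w\equiv\alpha\bmod G_{m+1}$. The
corrections tend to $1$ as $m\to\infty$. Therefore $x_i,y_i,z_i$
converge, and in the limit $w=\alpha$.
\end{proof}

Only one bracket has to be computed. If $M=X^a\partial_j$ and
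$a_i\ge2$, then
\begin{equation}\label{bracket}
[X_i^{k+1}\partial_i,\,X_i^{-k}M]
=\big(a_i-k-(k+1)\delta_{ij}\big)M,\qquad k=1,2.
\end{equation}
The two integer factors differ by $1+\delta_{ij}\in\{1,2\}$, so
\emph{at least one of them is nonzero modulo $p$}.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\lambda$ generate $\FF_p^\times$. For $i=1,\ldots,n$ let
$\sigma_i$ multiply $X_i$ by $\lambda$ and fix the other variables,
and put
$$
A_i=X_i^2\partial_i,\qquad B_i=X_i^3\partial_i.
$$
We check that each basis element $M=X^a\partial_j$ of $L_m$ lies in
$N_m$. We have $\sigma_i\cdot M=\lambda^{d_i}M$, where the integers
$d_i=a_i-\delta_{ij}$ add up to $m\ge1$. If some
$\lambda^{d_i}\ne1$, then $M\in(\sigma_i-1)\cdot L_m$. Otherwise all
the $d_i$ are multiples of $p-1\ge4$. Then $m\ge4$ and $a_i\ge4$ for
some $i$, and (\ref{bracket}) puts $M$ in $[A_i,L_{m-1}]$ or in
$[B_i,L_{m-2}]$.

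Lemma \ref{lift} now gives $G_1\subset[G,G]^{(2n)}$. This implies
(b), (c) and one inclusion in (a). The opposite inclusion holds
because $GL_1(R)$ is abelian.
\end{proof}

\section{Characteristic $\ge5$: two commutators}\label{two}

To apply Lemma \ref{lift} with $r=1$ we replace the $n$ rescalings
by one linear map, which becomes diagonal over $K=\FF_{p^n}$.

\begin{proof}[Proof of Theorem \ref{TWO}]
\emph{Step 1.} Let $\lambda$ generate $K^\times$ and let
$\omega_1,\ldots,\omega_n$ be a basis of $K$ over $\FF_p$. Put
$$
\lambda_i=\lambda^{p^{i-1}},\qquad
Y_i=\sum_{j=1}^n\omega_j^{p^{i-1}}X_j,\qquad i=1,\ldots,n.
$$
The automorphisms of $K$ are linearly independent over $K$, so the
$Y_i$ are a basis of the linear forms over $K$. Define a linear
automorphism $\sigma$ and derivations $D_1,D_2$ of $K[[\X]]$ by
$$
\sigma(Y_i)=\lambda_iY_i,\qquad
D_k=\sum_{l=1}^nY_l^{k+1}\frac{\partial}{\partial Y_l}.
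$$
The Frobenius map, acting on the coefficients of series in $\X$,
permutes the pairs $(\lambda_i,Y_i)$ cyclically. So it commutes with
$\sigma,D_1,D_2$, and these are defined over $\FF_p$, hence over
$R$.

Take $r=1$ and $(\sigma_1,A_1,B_1)=(\sigma,D_1,D_2)$. The condition
$N_m=L_m$ is the surjectivity of a linear map whose matrix has
entries in $\FF_p$. If it holds over $K$, then it holds over $\FF_p$
and so over $R$. We may therefore check it for $R=K$.

\medskip

\noindent\emph{Step 2.} The fields $M=Y^a\,\partial/\partial Y_j$,
$|a|=m+1$, are a basis of $L_m$, and
$$
\sigma\cdot M=\lambda^{s-p^{j-1}}M,\qquad s=\sum_ia_ip^{i-1}.
$$
Every eigenvector of $\sigma$ in $L_m$ with eigenvalue $\ne1$ lies
in $N_m$. So assume $\sigma\cdot M=M$, that is,
$s\equiv p^{j-1}\pmod{p^n-1}$. If all $a_i$ were less than $p$, both
sides would lie between $1$ and $p^n-1$ and so be equal. Uniqueness
of base $p$ digits would then give $|a|=1$, which is false. Hence
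$a_i\ge p$ for some $i$, and in particular $m\ge4$. For $k=1,2$ the
space $N_m$ therefore contains
$$
[D_k,\,Y_i^{-k}M]=\sum_{l=1}^n
\Big[Y_l^{k+1}\frac{\partial}{\partial Y_l},\,Y_i^{-k}M\Big].
$$
The map $\sigma$ multiplies the $l$th summand by
$(\lambda_l/\lambda_i)^k$. For $l\ne i$ this is not $1$, because
$0<k|p^{l-1}-p^{i-1}|<p^n-1$. So these summands lie in $N_m$, and
then so does the $i$th one. By (\ref{bracket}), written in the
variables $Y$, the $i$th summand is a nonzero multiple of $M$ for
$k=1$ or $k=2$. Thus $N_m=L_m$, and Lemma \ref{lift} applies.
\end{proof}

\begin{remark}\label{three}
If $\FF_3\subset R$ and $n\ge2$, then $G_1\subset[G,G]^{(3)}$.
Indeed, for $p=3$ the congruence in Step 2 forces $m$ to be even, so
the proof gives $N_m=L_m$ for all $m\ne2$. For $m=2$ the fixed basis
elements are $Y_i^3\,\partial/\partial Y_{i+1}$ (indices modulo
$n$), and for them the factor in (\ref{bracket}) with $k=1$ is $2$.
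The same argument thus gives $L_2=(\sigma-1)\cdot L_2+[D_1,L_1]$. At
stage $m=2$ of the proof of Lemma \ref{lift}, remove the part of the
error lying in $[D_1,L_1]$ by replacing $\alpha$ with
$\alpha[y_1,v]^{-1}$ for a suitable $v\in G_1$. This costs one more
commutator.

For $n=1$ and $R=\FF_3$ no number of commutators suffices. Sending
$X\mapsto c_1X+c_2X^2+c_3X^3+\cdots$ to $c_3/c_1-(c_2/c_1)^2$
defines a homomorphism $G\to(\FF_3,+)$, since $c_1^2=1$, and it does
not vanish on $X\mapsto X+X^3$.
\end{remark}

\begin{thebibliography}{DDMS}

\bibitem[A]{A} V. I. Arnold, \emph{Geometrical methods in the theory
of ordinary differential equations}, 2nd ed., Springer, 1988.

\bibitem[B]{B} H. Bradford, \emph{New uniform diameter bounds in
pro-$p$ groups}, arXiv:1410.3007.

\bibitem[Cam]{Cam} R. Camina, \emph{The Nottingham group}, in: New
horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000,
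205--221.

\bibitem[Car]{Car} H. Cartan, \emph{Sur les r\'etractions d'une
vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303}
(1986), 715.

\bibitem[CD]{CD} D. Cerveau and J. D\'eserti, \emph{Algebraic
properties of the group of germs of diffeomorphisms},
arXiv:2206.09652.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and
D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Stud.
Adv. Math. 61, Cambridge Univ. Press, 1999.

\bibitem[GM]{GM} J. Gubeladze and Z. Mushkudiani, \emph{Commutator
automorphisms of formal power series rings}, Proc. Amer. Math. Soc.
\textbf{134} (2006), 1569--1578; arXiv:math/0401192 (whose numbering
is used here).

\bibitem[J]{J} S. A. Jennings, \emph{Substitution groups of formal
power series}, Canad. J. Math. \textbf{6} (1954), 325--340.

\bibitem[S]{S} J. Singer, \emph{A theorem in finite projective
geometry and some applications to number theory}, Trans. Amer. Math.
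Soc. \textbf{43} (1938), 377--385.

\end{thebibliography}

\end{document}
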